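\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\nab}{\nu_{\alpha,\beta}}
\newcommand{\ob}{\overline{\beta}}
\newcommand{\dt}{\widetilde{\Delta}}

\title{A short proof of the Bogomolov--Gieseker type inequality on Fano threefolds of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chunyi Li's theorem that the Bayer--Macr\`i--Toda inequality holds on every smooth Fano threefold of Picard number one. The wall-crossing in the original proof is replaced by a computation with the Harder--Narasimhan filtration of an extension of two sheaves. The same computation sharpens Li's bound for the discriminant of a slope stable sheaf.

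\medskip
\noindent\textbf{Keywords.} tilt stability, Fano threefolds, Bogomolov inequality
\end{abstract}

\section*{Introduction}

Bayer, Macr\`i and Toda \cite{BMT} reduced the construction of Bridgeland stability conditions on a threefold to a conjectural bound for the third Chern character of tilt-stable objects. Bayer, Macr\`i and Stellari \cite{BMS} then reduced that bound to a limiting case, their Conjecture~5.3. After Macr\`i \cite{Mac} had treated $\mathbf P^3$ and Schmidt \cite{Sch14} the quadric, Li \cite{Li} proved the conjecture for all Fano threefolds of Picard number one. His argument is short when the index is at least two. In index one it needs a wall-crossing induction to strengthen the Bogomolov inequality for tilt-stable complexes, and a second induction for a boundary case. We give a proof in which the only minimal counterexample is a sheaf and no wall is crossed.

\medskip
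\textbf{Notations:} Throughout, $X$ is a smooth complex Fano threefold with $\operatorname{Pic}X=\mathbb ZH$ and $H$ ample. Write $-K_X=rH$, $d=H^3$ and $E(m)=E\otimes\cO(mH)$. For $E\in D^b(X)$ and $\beta\in\mathbb R$, put
\[
\ch^\beta(E)=e^{-\beta H}\ch(E),\qquad v_i^\beta(E)=\tfrac1dH^{3-i}\ch_i^\beta(E),\qquad v_i=v_i^0,
\]
so that $v_0$ is the rank. The discriminant $\Delta=(v_1^\beta)^2-2v_0v_2^\beta$ is independent of $\beta$ and takes values in $\frac1d\mathbb Z$. In nonzero rank, put $\mu=v_1/v_0$ and $\dt=\Delta/v_0^2$. A \emph{stable sheaf} means a torsion-free $\mu$-stable sheaf.

Let $\mathcal T_\beta$ be the extension closure of the torsion sheaves and the stable sheaves with $\mu>\beta$, and let $\mathcal F_\beta$ be that of the stable sheaves with $\mu\le\beta$. The heart $\Coh_\beta(X)=\langle\mathcal T_\beta,\mathcal F_\beta[1]\rangle$ carries, for each $\alpha>0$, the slope
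\[
\nab=\frac{v_2^\beta-\frac{\alpha^2}{2}v_0}{v_1^\beta},
\]
read as $+\infty$ when $v_1^\beta=0$. A nonzero object $E$ of this heart is \emph{$\nab$-stable} if $\nab(A)<\nab(E/A)$ whenever $0\ne A\subsetneq E$. For $\Delta(E)\ge0$, set
\[
\ob(E)=\frac{v_1(E)-\sqrt{\Delta(E)}}{v_0(E)}\ \text{ if }v_0(E)\neq0,
\qquad
\ob(E)=\frac{v_2(E)}{v_1(E)}\ \text{ if }v_0(E)=0.
\]
The second formula does not distinguish $E$ from $E[1]$, whereas $\ch_3$ changes sign, so in rank zero it is understood that $v_1(E)>0$. The object $E$ is \emph{$\ob$-stable} if, at every $(\alpha,\beta)$ with $\alpha>0$ close enough to $(0,\ob(E))$, one of $E$ and $E[1]$ is a $\nab$-stable object of $\Coh_\beta(X)$.

\begin{theorem}[{\cite[Theorem 0.1]{Li}}]\label{thm:main}
Every $\ob$-stable object $E\in D^b(X)$ satisfies
\[
\ch_3^{\ob(E)}(E)\le0.
\]
\end{theorem}

As in \cite{Li}, the reductions of \cite[Sections 4, 5 and 8]{BMS} turn this into the following statement.

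\begin{cor}
Every $\nab$-stable object satisfies $\alpha^2\Delta+4(v_2^\beta)^2-6v_1^\beta v_3^\beta\ge0$, and the double tilt construction of \cite{BMT,BMS} gives geometric stability conditions on $D^b(X)$.
\end{cor}

\textbf{The idea of the proof:} The outer frame is Li's. Twist $E$ so that $\beta=\ob(E)$ lies in $[0,1)$. Comparison with line bundles shows that a suitable $\chi(E(-m))$ is nonpositive, and Riemann--Roch writes this number as $\ch_3^\beta(E)$ plus a remainder. For $r\ge2$ the remainder is visibly nonnegative. For $r=1$ we make three changes.

First, the remainder is a positive multiple of $v_1^\gamma(E)$, where $\gamma$ is obtained from $\beta$ by one step of Newton's method for the polynomial $\chi(\cO(t-1))$. If it is negative, then a cohomology sheaf of $E$ has a stable factor with small discriminant and with slope between $\beta$ and $\gamma$. So we need a strong Bogomolov inequality only for sheaves.

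Second, that inequality follows directly from the classical one. Let $\varphi$ be the function of period $1$ that equals $t(1-t)$ on $[0,1]$.

\begin{theorem}\label{thm:sheaf}
Every stable sheaf $F$ on $X$ satisfies
\[
\dt(F)\ge\min\Big\{\varphi(\mu(F)),\ \frac{3}{2rd}\Big\}.
\]
\end{theorem}

This is stronger than \cite[Theorem 0.3]{Li}, which has the squared distance from $\mu(F)$ to $\mathbb Z$ in place of $\varphi(\mu(F))$ and is proved there through tilt stability. We show that a reflexive counterexample $F$ has a nonsplit extension by $F(K_X)$, and that one stable factor of this extension is a smaller counterexample.

Third, the sign of the remainder depends on only one consequence of stability, and that consequence passes to subobjects. When $\beta=0$ we can therefore remove the maps $E\to\cO[1]$ by taking kernels, with no need to prove that the kernels are stable. This replaces \cite[Lemma 3.6]{Li} and the induction around it.

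The only theorem on tilt stability that we quote in the proof is that line bundles are stable. We do not invoke the structure of walls, openness of stability, Jordan--H\"older filtrations of complexes, derived duals, or the discriminant zero case of the conjecture from \cite{BMS}.

\medskip
\textbf{Earlier ideas:} Section~\ref{sec:two} is Li's argument, written for all $r\geq2$ at once. The use of $\chi(F,F)$, the constant $\frac3{2rd}$ and the modification by $\cO$ at $\beta=0$ also come from \cite{Li}. Applying Bogomolov's inequality to an extension is the idea of Mumford's proof of Ramanujam's vanishing theorem \cite{Mum}. Testing a tilt-stable object against the extremal factors of its cohomology sheaves is standard; see \cite[Section 3]{PT} and \cite[Section 2]{LLPZ}. Lemma~\ref{lem:simple} is also known; compare \cite[Proposition 2.2]{Huy}. On Calabi--Yau threefolds, a condition on subobjects like ours takes the place of stability in an evaluation argument in \cite[Appendix B.2]{MSW}.

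\medskip
\textbf{Organization:} Section~\ref{sec:one} contains the Riemann--Roch formulas, the lemma on extensions, and the properties of $\ob$-stable objects that we need. Section~\ref{sec:two} treats index at least two. Section~\ref{sec:three} proves Theorem~\ref{thm:sheaf} and then treats index one.

\medskip
\textbf{Other threefolds:} The inequality fails on the blow-up of $\mathbf P^3$ at a point \cite{Sch17}. Corrected versions for all Fano threefolds are proved in \cite{BMSZ,Piy} by extending Li's wall-crossing induction, and singular Fano threefolds are studied in \cite{LM}. Recently Li, Liu, Perry and Zhao \cite{LLPZ} proved a version on every smooth projective variety of dimension at least three. It has an error term $\mathsf C\sqrt\Delta$ with $\mathsf C>0$, so it does not contain Theorem~\ref{thm:main}.

\section{Fano threefolds of Picard number one and stable objects}\label{sec:one}

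\subsection{Classification and the Riemann--Roch formula}

\begin{theorem}[\cite{IP}]\label{thm:class}
Either $(r,d)$ is $(4,1)$ or $(3,2)$, or $r=2$ and $d\le5$, or $r=1$ and $d\le22$.
\end{theorem}

By Kodaira vanishing, $H^i(X,\cO)=0$ for $i>0$. Let $P(t)=\int_Xe^{tH}\td(X)$ be the Hilbert polynomial of $\cO$. It has leading coefficient $d/6$ and $P(0)=1$, and Serre duality gives $P(-r-t)=-P(t)$. Hence
\begin{equation}\label{eq:P}
P(t)=\frac d6\,(y^3+ky),\qquad\text{where } y=t+\frac r2,\quad k=\frac{12}{rd}-\frac{r^2}{4}.
\end{equation}
As the Picard number is one, $\ch_i^\beta(E)$ is numerically equivalent to $v_i^\beta(E)H^i$. So Riemann--Roch gives, for $E\in D^b(X)$ and for a sheaf $F$ of positive rank,
\begin{align}
\chi(E(-m))&=\ch_3^\beta(E)+\sum_{i=0}^2P^{(i)}(\beta-m)\,v_i^\beta(E),\label{eq:RR}\\
\chi(F,F)&=(\rk F)^2\Big(1-\frac{rd}{2}\dt(F)\Big).\label{eq:FF}
\end{align}

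\begin{lemma}\label{lem:euler}
Let $E\in\Coh_\beta(X)$ and $m\in\mathbb Z$ satisfy $v_2^\beta(E)=0$ and
\[
\Hom(\cO(m),E)=\Hom(E,\cO(m-r)[1])=0.
\]
Then $\ch_3^\beta(E)+P'(\beta-m)\,v_1^\beta(E)+P(\beta-m)\,v_0(E)\le0$.
\end{lemma}

\begin{proof}
By \eqref{eq:RR}, the left side is $\chi(E(-m))$. The hypercohomology of $E(-m)$ lies in degrees $-1,\dots,3$. It vanishes in degree $0$ by hypothesis, and in degree $2$ by hypothesis and Serre duality.
\end{proof}

\subsection{Stable sheaves of small discriminant}

We use three classical facts \cite[Section 1.6 and Theorem 7.3.1]{HL}.
\begin{itemize}
\item A torsion-free sheaf has a filtration whose successive quotients, its \emph{stable factors}, are stable sheaves of nonincreasing slopes. The first factor is a subsheaf and the last is a quotient.
\item A nonzero map $A\to B$ of stable sheaves with $\mu(A)\ge\mu(B)$ is an isomorphism outside a closed set of codimension at least two.
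\item (Bogomolov's inequality.) A stable sheaf has $\Delta\ge0$.
\end{itemize}
For a sheaf $F$ of positive rank, the definition of $\dt$ can be written as
\begin{equation}\label{eq:v2}
2v_2^\beta(F)=\rk F\cdot\big((\mu(F)-\beta)^2-\dt(F)\big).
\end{equation}

\begin{lemma}\label{lem:ext}
Let $F$ be a reflexive stable sheaf of rank $n\ge2$ with $\dt(F)<\frac3{2rd}$. Then there are a stable sheaf $F'$ and a number $0<x<1$ such that
\[
\mu(F')=\mu(F)-rx,\qquad \dt(F')\le\dt(F)-r^2x(1-x),\qquad |1-2x|\rk F'\le n.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:FF}, $\chi(F,F)>n^2/4\ge1=\dim\Hom(F,F)$. So $\Ext^2(F,F)\ne0$, and Serre duality provides a nonsplit extension
\[
0\to F(-r)\to G\to F\to0.
\]
It remains nonsplit after removing any closed set of codimension at least two, because a retraction onto the reflexive sheaf $F(-r)$ would extend across that set.

Let $G_1,\dots,G_l$ be the stable factors of $G$. Write $n_i=\rk G_i$ and $\mu(G_i)=\mu(F)-rx_i$, so that $x_1\le\dots\le x_l$. If $x_1\le0$, then $G_1\not\subset F(-r)$, so $G_1\to F$ is nonzero. If $x_l\ge1$, then $G_l$ is not a quotient of $F$, so $F(-r)\to G_l$ is nonzero. Either map would be an isomorphism outside codimension two, and would split the extension there. Hence $0<x_i<1$ for all $i$.

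Additivity of $v_0$ and $v_1$ gives
\begin{equation}\label{eq:ranks}
\sum n_ix_i=\sum n_i(1-x_i)=n.
\end{equation}
By \eqref{eq:v2}, additivity of $v_2^\beta$ at $\beta=\mu(F)$ gives
\[
\sum n_i\big(r^2x_i^2-\dt(G_i)\big)=nr^2-2n\dt(F).
\]
Substituting $nr^2=r^2\sum n_ix_i$, we obtain
\[
\sum n_i\big(\dt(G_i)+r^2x_i(1-x_i)\big)=2n\,\dt(F).
\]
Since $\sum n_i=2n$, some $i$ has $\dt(G_i)+r^2x_i(1-x_i)\le\dt(F)$. Take $F'=G_i$ and $x=x_i$. By \eqref{eq:ranks}, both $n_ix_i$ and $n_i(1-x_i)$ lie in $[0,n]$, so they differ by at most $n$.
\end{proof}

\subsection{Tilt-stable objects}

The function $v_1^\beta$ is nonnegative on $\Coh_\beta(X)$. If it vanishes on an object $M$, then $\cH^0(M)$ is supported in dimension at most one, and all stable factors of $\cH^{-1}(M)$ have slope $\beta$. So \eqref{eq:v2} and Bogomolov's inequality show that
\begin{equation}\label{eq:pos}
v_1^\beta(M)=0\quad\Longrightarrow\quad v_2^\beta(M)\ge0.
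\end{equation}
Call a nonzero object of $\Coh_\beta(X)$ \emph{minimal} if it has no proper nonzero subobject.

\begin{lemma}\label{lem:simple}
Let $M\in\Coh_\beta(X)$ have $v_1^\beta(M)=0$ and $v_0(M)\ne0$. Then $M$ is minimal if and only if $M=F[1]$ for a reflexive stable sheaf $F$.
\end{lemma}

\begin{proof}
Suppose $M$ is minimal. The first stable factor $F$ of $\cH^{-1}(M)\ne0$ gives a subobject $F[1]$, so $M=F[1]$. The exact sequence $0\to F^{**}/F\to F[1]\to F^{**}[1]\to0$ in $\Coh_\beta(X)$ then shows that $F=F^{**}$.

Conversely, a nonzero quotient of $F[1]$ has the form $G[1]$, with $G$ torsion-free of slope $\beta$. Its kernel $A$ has $v_1^\beta(A)=0$, so the cokernel $\cH^0(A)$ of $F\to G$ has codimension at least two. As $F$ is stable of slope $\beta$, the map $F\to G$ is injective. As $F$ is reflexive, it is an isomorphism.
\end{proof}

We quote from \cite[Corollary 3.11]{BMS} that for every $\alpha>0$, the object $\cO(m)$ is $\nab$-stable if $m>\beta$, and $\cO(m)[1]$ is $\nab$-stable if $m<\beta$.

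\begin{lemma}\label{lem:stable}
Let $E$ be $\ob$-stable and put $\beta=\ob(E)$. If $\Delta(E)=0$, then $\ch_3^\beta(E)=0$. If $\Delta(E)>0$, then:
\begin{itemize}
\item[\rm(a)] $E\in\Coh_\beta(X)$, $v_2^\beta(E)=0$, and $v_2^\beta(A)\le0$ for every subobject $A\subset E$;
\item[\rm(b)] $\Hom(\cO(m),E)=0$ for all integers $m>\beta$;
\item[\rm(c)] $\Hom(E,\cO(m)[1])=0$ for all integers $m<\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
The definition of $\ob$ gives $v_2^\beta(E)=0$ and $v_1^\beta(E)=\sqrt{\Delta(E)}$.

Suppose $\Delta(E)=0$, so that $v_0(E)\ne0$. Let $M$ be whichever of $E$ and $E[1]$ lies in $\Coh_\beta(X)$. All its subobjects and quotients have slope $+\infty$, so stability means that $M$ is minimal. By Lemma~\ref{lem:simple}, $M=F[1]$ with $F$ reflexive and stable of slope $\beta$, and $\dt(F)=0$. If $\rk F\ge2$, Lemma~\ref{lem:ext} would give a stable sheaf of negative discriminant. So $F$ is the line bundle $\cO(\beta)$, and $\ch_3^\beta(E)=0$.

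Suppose $\Delta(E)>0$. Then $v_1^\beta(E)>0$, so $E$ itself lies in $\Coh_\beta(X)$ and is $\nab$-stable for small $\alpha>0$. Let $0\ne A\subsetneq E$. Stability forces $v_1^\beta(A)>0$, and we have $v_2^\beta(E/A)=-v_2^\beta(A)$. If $v_1^\beta(E/A)=0$, then $v_2^\beta(A)\le0$ by \eqref{eq:pos}. Otherwise, letting $\alpha\to0$ in $\nab(A)<\nab(E/A)$ gives
\[
\frac{v_2^\beta(A)}{v_1^\beta(A)}\le\frac{-v_2^\beta(A)}{v_1^\beta(E/A)},
\]
and again $v_2^\beta(A)\le0$. This proves (a). As $\alpha\to0$, the slope of $E$ tends to $0$, and that of $\cO(m)$ or $\cO(m)[1]$ tends to $(m-\beta)/2$. A stable object has no nonzero map to a stable object of smaller slope, which gives (b) and (c).
\end{proof}

Twisting by $\cO(1)$ preserves $\ob$-stability and $\ch_3^{\ob}$, and it adds $1$ to $\ob$. In proving Theorem~\ref{thm:main}, we may therefore assume that
\[
\beta=\ob(E)\in[0,1)\quad\text{and}\quad E\text{ satisfies (a), (b) and (c)}.
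\]

\section{Index at least two}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $r\ge2$]
By Theorem~\ref{thm:class}, the constant $k$ in \eqref{eq:P} is positive for $r=2$, equals $-\frac14$ for $r=3$, and equals $-1$ for $r=4$. In each case
\[
P(1-r)=P(-1)=0,\qquad P'>0\ \text{ on }(-\infty,1-r]\cup[-1,\infty).
\]
Take $m=1$ if $\beta=0$ or $v_0(E)\ge0$, and take $m=r$ otherwise. Then $P'(\beta-m)\,v_1^\beta(E)\ge0$ and $P(\beta-m)\,v_0(E)\ge0$. Moreover $m-r<\beta<m$, so Lemma~\ref{lem:euler} applies by (b) and (c). It gives $\ch_3^\beta(E)\le0$.
\end{proof}

\section{Index one}\label{sec:three}

We begin with the bound for sheaves, which holds in every index.

\begin{proof}[Proof of Theorem~\ref{thm:sheaf}]
The function $\varphi$ is subadditive. Indeed, for $s,t\in[0,1]$, the number $\varphi(s)+\varphi(t)-\varphi(s+t)$ equals $2st$ if $s+t\le1$, and $2(1-s)(1-t)$ otherwise.

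Suppose the theorem fails, and choose a counterexample $F$ for which $\Delta(F)\in\frac1d\mathbb Z_{\ge0}$ is least. The double dual of $F$ is stable, with the same rank and slope and no larger discriminant, so we may take $F$ reflexive. Since $\varphi(\mu(F))>\dt(F)\ge0$, the slope is not an integer, and so $\rk F\ge2$.

Let $F'$ and $x$ be given by Lemma~\ref{lem:ext}. Then $\dt(F')<\frac3{2rd}$, and subadditivity gives
\[
\dt(F')<\varphi\big(\mu(F')+rx\big)-r\varphi(x)\le\varphi(\mu(F')).
\]
So $F'$ is also a counterexample. Since $\dt(F)<\max\varphi=\frac14$, we have
\[
\dt(F')\le\dt(F)-x(1-x)<\big(1-4x(1-x)\big)\dt(F)=(1-2x)^2\,\dt(F).
\]
Multiplying by $(\rk F')^2$ and using $|1-2x|\rk F'\le\rk F$ gives $\Delta(F')<\Delta(F)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $r=1$]
\emph{Step 1. We may assume that $\Hom(E,\cO[1])=0$, keeping {\rm(a)} and {\rm(b)}.}

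For $\beta>0$ this is (c). Let $\beta=0$. By Lemma~\ref{lem:simple}, a nonzero map $E\to\cO[1]$ is surjective in $\Coh_0(X)$. Its kernel $E'$ has the same $\ch_2$ and $\ch_3$ as $E$ and, being a subobject of $E$, it inherits (a) and (b). Since $\Ext^1(\cO,\cO)=0$,
\[
\dim\Hom(E',\cO[1])=\dim\Hom(E,\cO[1])-1.
\]
We replace $E$ by $E'$ and repeat until this dimension is zero. Stability of $E$ will not be used again.

\medskip
\emph{Step 2. The remainder.}

Put $y=\beta-\frac12$, so that $|y|\le\frac12$. By Theorem~\ref{thm:class}, $k=\frac{12}d-\frac14$ is positive, and hence so is $P'(\beta-1)=\frac d6(3y^2+k)$. Define
\[
\gamma=\beta-\frac{P(\beta-1)}{P'(\beta-1)}=\beta-y\cdot\frac{y^2+k}{3y^2+k}.
\]
The last fraction lies in $(0,1]$, so $\gamma$ lies in the closed interval between $\beta$ and $\frac12$. The AM--GM inequality for $2y^2$ and $y^2+k$ reads $8y^2(y^2+k)\le(3y^2+k)^2$. Therefore
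\begin{equation}\label{eq:newton}
(\gamma-\beta)^2\le\frac{y^2+k}{8}\le\frac{3}{2d}.
\end{equation}
Since $v_1^\gamma=v_1^\beta+(\beta-\gamma)v_0$, Lemma~\ref{lem:euler} with $m=1$ says that
\[
\ch_3^\beta(E)+P'(\beta-1)\,v_1^\gamma(E)\le0.
\]
It remains to show that $v_1^\gamma(E)\ge0$.

\medskip
\emph{Step 3. The sign of the remainder.}

Suppose $v_1^\gamma(E)<0$. Then $v_1^\gamma(\cH^0(E))<0$ or $v_1^\gamma(\cH^{-1}(E))>0$.

In the first case, let $F$ be the last stable factor of $\cH^0(E)$ modulo torsion, and let $\mu$ be its slope. Torsion sheaves have $v_1^\gamma\ge0$, so $\mu<\gamma$. Also $\mu>\beta$, and thus
\[
0\le\beta<\mu<\gamma\le\tfrac12.
\]
The kernel of $\cH^0(E)\to F$ is filtered by the torsion subsheaf and the other stable factors, so it lies in $\mathcal T_\beta$. Hence $F$ is a quotient of $E$ in $\Coh_\beta(X)$, and (a) gives $v_2^\beta(F)\ge0$.

In the second case, let $F$ be the first stable factor of $\cH^{-1}(E)$, and let $\mu$ be its slope. Then $\gamma<\mu\le\beta$, and thus
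\[
\tfrac12\le\gamma<\mu\le\beta<1.
\]
As $\cH^{-1}(E)/F\in\mathcal F_\beta$, the shift $F[1]$ is a subobject of $E$, and (a) again gives $v_2^\beta(F)\ge0$.

In both cases $\dt(F)\le(\mu-\beta)^2$ by \eqref{eq:v2}. The displayed chains of inequalities, together with \eqref{eq:newton}, give
\[
(\mu-\beta)^2\le\min\{\mu,1-\mu\}^2<\varphi(\mu)
\qquad\text{and}\qquad
(\mu-\beta)^2<(\gamma-\beta)^2\le\frac3{2d}.
\]
This contradicts Theorem~\ref{thm:sheaf}.
\end{proof}

\end{document}
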